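\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}

\title[The $G_2$ zero divisor]{The $G_2$ zero divisor in the Grothendieck ring:
via one affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ito, Miura, Okawa and Ueda that
$[X]\neq[Y]$ and $([X]-[Y])\cdot[\bA^1]=0$ for their Calabi--Yau 3-folds $X$ and $Y$
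in the two Grassmannians of type $G_2$. Both assertions are deduced from the fact that
one affine variety is an $\bA^1$-bundle over the complement of $X$ and over the
complement of $Y$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bfk$ of characteristic zero. The Grothendieck ring
$K_0(\cV/\bfk)$ has a generator $[V]$ for each isomorphism class of varieties over
$\bfk$, a relation $[V]=[Z]+[V\setminus Z]$ for each closed subvariety $Z\subset V$,
and the multiplication induced by the product of varieties. Write $\bL=[\bA^1]$.

Borisov \cite{Bor} discovered that $\bL$ is a zero divisor, and Martin \cite{Mar}
showed that $\bL^6$ annihilates the difference of the two Calabi--Yau 3-folds in his
construction. Ito, Miura, Okawa and Ueda lowered the exponent to one by using another
pair. We reprove their result, including its refinement modulo $\bL$.

\begin{theorem}[{\cite{IMOU}}]\label{th:main}
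Let $(X,Y)$ be the pair defined in \eqref{eq:XY} by a section whose zero divisor is
smooth, for instance by a generic section. Then $X$ and $Y$ are Calabi--Yau 3-folds
with $[X]\neq[Y]$ and
\begin{equation}\label{eq:main}
 ([X]-[Y])\cdot\bL=0.
\end{equation}
Moreover, $[X]-[Y]$ is not divisible by $\bL$.
\end{theorem}

Here a Calabi--Yau 3-fold is a smooth connected projective 3-fold with trivial
canonical bundle.

In \cite{IMOU}, the identity \eqref{eq:main} comes from two descriptions of a divisor
$D$ in the flag variety as a blow-up. It is enough to know the fibers of the two
projections of $D$, as in \cite[Section 2.1]{KR}. Most of the work thus lies in the
inequality $[X]\neq[Y]$. For this, \cite{IMOU} uses MRC fibrations and quotes the
Picard groups and the degrees of $X$ and $Y$ from \cite{IMOU2}, whose calculations
use Koszul and conormal spectral sequences, the Borel--Weil--Bott theorem and
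Riemann--Roch. Noden \cite[Section 3]{Nod} obtains the Picard groups of this and
similar pairs from Sommese's Lefschetz theorem \cite{Som}. That still leaves a
numerical invariant to be calculated on each member of the pair. See also
\cite[Section 3.5]{LinS} for the same construction over non-closed fields.

The proof below dispenses with that calculation. The complement $U$ of $D$ is an
$\bA^1$-bundle over the complements of both $X$ and $Y$, and this one fact is used
three times:
\begin{itemize}
\item the class of $U$ gives \eqref{eq:main};
\item the vanishing of $H_q(U,\bZ)$ for $q>6$ gives the Picard groups of $X$ and $Y$;
\item the order of $H_3(U,\bZ)$ is the divisibility of the cohomology class of $X$,
and also that of $Y$.
\end{itemize}
We never need to know this order. Since the ambient Grassmannians have degrees $18$
and $2$, the equality of the two divisibilities already forces $\deg X\neq\deg Y$.

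The first item is the count of \cite{IMOU}, carried out on the complement. The second
is the standard proof of Sommese's theorem \cite[Theorem 7.1.1]{Laz}, from which we
take the idea of using $U$. The third seems to be new in this problem. We also need a
well-known property of stably birational Calabi--Yau varieties
(Lemma \ref{lm:forms}; compare \cite{IMOU,LiuS}), which we prove directly with
$3$-forms, so that MRC fibrations are not required. As in the earlier proofs, the
passage from the Grothendieck ring to birational geometry is the theorem of Larsen
and Lunts \cite[Theorem 2.3]{LL}: smooth connected projective complex varieties whose
classes agree modulo $\bL$ are stably birational.

\section{The example}

Let $G$ be the simple algebraic group of type $G_2$, let $B$ be a Borel subgroup, and
let $P_1$ and $P_2$ be the two maximal parabolic subgroups containing $B$. The
projections
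\[
 \xymatrix{
 & F_{12}=G/B \ar[dl]_{p_1} \ar[dr]^{p_2} & \\
 F_1=G/P_1 & & F_2=G/P_2}
\]
are smooth with fiber $\bP^1$, and $\dim F_{12}=6$. We use three classical facts about
these spaces (see \cite[Part II]{Jan} for flag varieties in general and \cite{Muk}
for $F_1$).
\begin{enumerate}
\item[(a)] The group $\Pic F_i$ has a very ample generator $\cO_{F_i}(1)$. These
generators embed $F_1$ in $\bP^{13}$ with degree $18$ and $F_2$ in $\bP^6$ as a quadric.
\item[(b)] The line bundle $\cL=p_1^*\cO_{F_1}(1)\otimes p_2^*\cO_{F_2}(1)$ is very
ample, and $\omega_{F_{12}}\simeq\cL^{-2}$.
\item[(c)] The Bruhat decomposition of $F_i$ has exactly one cell $\bA^k$ for each
$k=0,\dots,5$. (The Weyl group is dihedral of order $12$, and the shortest coset
representatives are the identity and the alternating words of lengths $1,\dots,5$
with a prescribed last letter.)
\end{enumerate}

By (b), $\cL$ has degree one on the fibers of $p_i$. Hence $\cE_i=p_{i*}\cL$ is a
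vector bundle of rank two, and $F_{12}=\bP(\cE_i)$ with tautological quotient $\cL$.
A nonzero section $s$ of $\cL$ corresponds to a section $s_i$ of $\cE_i$ for each $i$.
Consider the zero schemes
\begin{equation}\label{eq:XY}
 X=X_1=Z(s_1)\subset F_1,\qquad Y=X_2=Z(s_2)\subset F_2,
\end{equation}
and put $D=Z(s)$ and $U=F_{12}\setminus D$. Since $\cL$ is very ample, $U$ is a smooth
affine 6-fold, and $D$ is smooth for generic $s$. We assume from now on that $D$ is
smooth.

\begin{lemma}\label{lm:bundle}
The map $p_i$ restricts to a Zariski locally trivial $\bA^1$-bundle
$U\to F_i\setminus X_i$. The scheme $X_i$ is smooth of pure dimension $3$, with
trivial canonical bundle.
\end{lemma}

\begin{proof}
A local frame $u,v$ of $\cE_i$ gives homogeneous coordinates on the fibers of $p_i$.
Write $s=fu+gv$ with local functions $f,g$ on $F_i$, so that $X_i=\{f=g=0\}$.
The fibers over $X_i$ do not meet $U$. Over $\{f\neq0\}$, the function $v/s$
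identifies $U$ with $\{f\neq0\}\times\bA^1$, and $u/s$ does the same over
$\{g\neq0\}$. This proves the first assertion.

Smoothness of $D$ along the fiber over $x\in X_i$ means that
$u\,df_x+v\,dg_x\neq0$ for all $[u:v]\in\bP^1$. So $df_x$ and $dg_x$ are independent,
and $X_i$ is smooth of codimension two with normal bundle $\cE_i|_{X_i}$. Comparing (b)
with the formula
$\omega_{\bP(\cE_i)}\simeq\cL^{-2}\otimes p_i^*(\omega_{F_i}\otimes\det\cE_i)$
shows that $\omega_{F_i}\otimes\det\cE_i$ is trivial. By adjunction, so is
$\omega_{X_i}$.
\end{proof}

\begin{proposition}\label{pr:topology}
Let $\bfk=\bC$. Then $X_i$ is nonempty and connected,
$\Pic X_i=\bZ\cdot\cO_{X_i}(1)$, and $\deg X_1\neq\deg X_2$.
\end{proposition}

\begin{proof}
We use integer coefficients. By (c), $F_i$ has no odd cohomology,
$H^{2k}(F_i)\simeq\bZ$ for $0\le k\le5$, and $H^2(F_i)=\Pic F_i$ is generated by the
hyperplane class $h_i$. Poincar\'e--Lefschetz duality and Lemma \ref{lm:bundle} give
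\begin{equation}\label{eq:key}
 H^j(F_i,X_i)\simeq H_{10-j}(F_i\setminus X_i)\simeq H_{10-j}(U)
 \qquad (i=1,2).
\end{equation}

First take $j\le3$. A smooth complex affine variety has no homology above its complex
dimension \cite{AF}, so the groups \eqref{eq:key} vanish. Thus
$H^q(F_i)\to H^q(X_i)$ is bijective for $q\le2$. It follows that $X_i$ is nonempty and
connected, that $H^1(X_i,\cO_{X_i})=0$, and hence that $c_1$ embeds $\Pic X_i$ into
$H^2(X_i)=\bZ h_i$. This determines $\Pic X_i$.

Now take $j=7$. Choose the generator $\tau_i$ of $H^4(F_i)$ so that
$h_i^2=a_i\tau_i$ with $a_i>0$, and let $m_i\tau_i$ be the cohomology class of $X_i$.
Multiplying these two classes by $h_i^3$, we get
\begin{equation}\label{eq:degree}
 a_i\deg X_i=m_i\deg F_i ,
\end{equation}
and in particular $m_i>0$. In the exact sequence
\[
 H^6(F_i)\longrightarrow H^6(X_i)=\bZ\longrightarrow H^7(F_i,X_i)
 \longrightarrow H^7(F_i)=0,
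\]
the first map is $\sigma\mapsto m_i\int_{F_i}\sigma\tau_i$, whose image is $m_i\bZ$
by Poincar\'e duality. So \eqref{eq:key} gives
\[
 \bZ/m_1\bZ\simeq H_3(U)\simeq\bZ/m_2\bZ ,
\]
that is, $m_1=m_2$. If $\deg X_1=\deg X_2$, then \eqref{eq:degree} and (a) yield
$a_1=9a_2$. This is impossible, since $a_1^2$ divides
$\int_{F_1}h_1^2\cdot h_1^2\cdot h_1=18$.
\end{proof}

\begin{lemma}\label{lm:forms}
Stably birational complex Calabi--Yau 3-folds $V_1$ and $V_2$ have isomorphic open
subsets whose complements have codimension at least two.
\end{lemma}

\begin{proof}
Identify the function fields of $V_1\times\bP^n$ and $V_2\times\bP^n$ with one field
$K$, for a suitable $n$. The regular $3$-forms on $V_i\times\bP^n$ are the constant
multiples of the pull-back of a nowhere vanishing $3$-form $\eta_i$ on $V_i$. Regular
forms are birational invariants of smooth projective varieties, so after rescaling we
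have $\eta_1=\eta_2$ in $\Omega^3_{K/\bC}$.

Write $\eta_i=g\,dx_1\wedge dx_2\wedge dx_3$ for a transcendence basis $x_1,x_2,x_3$
of $\bC(V_i)$. An element $t\in K$ satisfies $dt\wedge\eta_i=0$ if and only if it is
algebraic over $\bC(V_i)$. As $K$ is purely transcendental over $\bC(V_i)$, this says
\[
 \bC(V_i)=\{t\in K\mid dt\wedge\eta_i=0\}.
\]
Hence $\bC(V_1)=\bC(V_2)$, and we obtain a birational map
$\varphi\colon V_1\dashrightarrow V_2$ with $\varphi^*\eta_2=\eta_1$.

Let $V_1^\circ$ and $V_2^\circ$ be the domains of definition of $\varphi$ and
$\varphi^{-1}$. Their complements have codimension at least two. Since $\eta_1$ has no
zeros, $\varphi$ is \'etale on $V_1^\circ$, hence an open immersion there by Zariski's
main theorem. Thus $\varphi(V_1^\circ)\subset V_2^\circ$, and by symmetry $\varphi$
restricts to an isomorphism $V_1^\circ\simeq V_2^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
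By Lemma \ref{lm:bundle},
\[
 ([F_1]-[X])\cdot\bL=[U]=([F_2]-[Y])\cdot\bL .
\]
Since $[F_1]=[F_2]$ by (c), this proves \eqref{eq:main}.

For the other assertions we may take $\bfk=\bC$. Indeed, the maps $p_i$ and the bundle
$\cL$ are defined over $\bQ$. The section $s$, together with the finitely many
relations needed for any given equality $[X]-[Y]=\gamma\cdot\bL$, is defined over a
countable algebraically closed subfield of $\bfk$. This subfield embeds in $\bC$, and
smoothness and connectedness are unaffected by extensions of algebraically closed
fields.

Lemma \ref{lm:bundle} and Proposition \ref{pr:topology} show that $X$ and $Y$ are
Calabi--Yau 3-folds. Assume that $\bL$ divides $[X]-[Y]$. By the theorem of Larsen and
Lunts and Lemma \ref{lm:forms}, $X$ and $Y$ are isomorphic away from closed subsets of
codimension at least two. Removing such a subset from a smooth variety changes neither
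its line bundles nor their global sections. We get an isomorphism
$\Pic X\simeq\Pic Y$ preserving $h^0$. By Proposition \ref{pr:topology} it sends
$\cO_X(1)$ to $\cO_Y(1)$, the only generator of $\Pic Y$ with a nonzero section.
Then $h^0(\cO_X(n))=h^0(\cO_Y(n))$ for all $n$, so $\deg X=\deg Y$, contrary to the
same proposition. Therefore $\bL$ does not divide $[X]-[Y]$, and in particular
$[X]\neq[Y]$.
\end{proof}

\begin{thebibliography}{IMOU19}

\bibitem[AF59]{AF}
A.~Andreotti and T.~Frankel,
\emph{The Lefschetz theorem on hyperplane sections},
Ann. of Math. (2) \textbf{69} (1959), 713--717.

\bibitem[Bor18]{Bor}
L.~A.~Borisov,
\emph{The class of the affine line is a zero divisor in the Grothendieck ring},
J. Algebraic Geom. \textbf{27} (2018), 203--209.

\bibitem[IMOU16]{IMOU2}
A.~Ito, M.~Miura, S.~Okawa and K.~Ueda,
\emph{Calabi--Yau complete intersections in exceptional Grassmannians},
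arXiv:1606.04076.

\bibitem[IMOU19]{IMOU}
A.~Ito, M.~Miura, S.~Okawa and K.~Ueda,
\emph{The class of the affine line is a zero divisor in the Grothendieck ring: via
$G_2$-Grassmannians},
J. Algebraic Geom. \textbf{28} (2019), 245--250.

\bibitem[Jan03]{Jan}
J.~C.~Jantzen,
\emph{Representations of algebraic groups}, second edition,
American Mathematical Society, 2003.

\bibitem[KR20]{KR}
M.~Kapustka and M.~Rampazzo,
\emph{Mukai duality via roofs of projective bundles},
arXiv:2001.06385.

\bibitem[LL03]{LL}
M.~Larsen and V.~A.~Lunts,
\emph{Motivic measures and stable birational geometry},
Mosc. Math. J. \textbf{3} (2003), 85--95.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem[LS22]{LinS}
H.-Y.~Lin and E.~Shinder,
\emph{Motivic invariants of birational maps},
arXiv:2207.07389.

\bibitem[LS10]{LiuS}
Q.~Liu and J.~Sebag,
\emph{The Grothendieck ring of varieties and piecewise isomorphisms},
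Math. Z. \textbf{265} (2010), 321--342.

\bibitem[Mar16]{Mar}
N.~Martin,
\emph{The class of the affine line is a zero divisor in the Grothendieck ring: an
improvement},
C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 936--939.

\bibitem[Muk89]{Muk}
S.~Mukai,
\emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3},
Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem[Nod25]{Nod}
I.~Noden,
\emph{L-equivalences via symplectic and $F_4$ Grassmannians},
arXiv:2512.16507.

\bibitem[Som78]{Som}
A.~J.~Sommese,
\emph{Submanifolds of Abelian varieties},
Math. Ann. \textbf{233} (1978), 229--256.

\end{thebibliography}

\end{document}
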